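\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[in]{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}

\title{A short proof that left-cut-percolating bigraphs\\ are induced-Sidorenko}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Coregliano proved that left-reflection bigraphs are left-cut-percolating and that left-cut-percolating
  bigraphs are induced-Sidorenko. We give a short proof of the latter theorem: take a subgraph of maximum
  normalized density, fold it, add pendant edges at one vertex, and fold it again. The argument needs no
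  case analysis and no limit. It also proves more, namely that a left-cut-percolating bigraph weakly
  dominates all of its subgraphs, induced or not.

  We also give short proofs of the other main results of the same paper, including the strong Sidorenko
  property of bigraphs in which every degree that occurs on the right side occurs often enough.
\end{abstract}

\section{Introduction}

The density of a bigraph $G=(V_1,V_2,E)$ in a bounded measurable function $W\colon X\times Y\to\RR_+$ on a
product of probability spaces $(X,\mu)$ and $(Y,\nu)$ is
\[
  t(G,W)=\int_{X^{V_1}\times Y^{V_2}}\prod_{(v,w)\in E}W(x_v,y_w)\ d\mu(x)\,d\nu(y).
\]
Writing $\rho$ for a single edge, one calls $G$ a \emph{Sidorenko bigraph} if
$t(G,W)\geq t(\rho,W)^{e(G)}$ for all $W$. Sidorenko~\cite{Sid91} conjectured that every bigraph has this
property. A counterexample was recently announced~\cite{Ope26}, and the problem remains of finding out which
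bigraphs do have it.

Many examples are obtained by gluing copies of a building block along a tree. The blocks are trees in the
work of Conlon--Kim--Lee--Lee~\cite{CKLL18}, and they are the weakly norming bigraphs of Hatami~\cite{Hat10}
in the work of Conlon--Lee~\cite{CL17}, who constructed such blocks from reflection groups by means of
cut-percolation. Coregliano--Razborov~\cite{CR21} showed that it is enough for the block $G$ to be
\emph{induced-Sidorenko}. This means that, for biregular $W$, no induced subgraph $F$ of $G$ has a larger
normalized density $t(F,W)/t(\rho,W)^{e(F)}$ than $G$ itself. To produce such blocks,
Coregliano~\cite{Cor22} introduced one-sided versions of the notions of Conlon--Lee and proved that
\[
  \text{left-reflection}\implies\text{left-cut-percolating}\implies\text{induced-Sidorenko}.
\]

The second implication is the central theorem of~\cite{Cor22}. Its proof there introduces $2$-threshold
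subgraphs and bounds their densities in five cases, using Cauchy--Schwarz trees and vertex-transitivity. One
case requires the Sidorenko property of $G$, which comes from a separate limiting argument. The bound is then
iterated indefinitely, and the limiting exponent is identified by scaling. The later developments of the
folding method that we know of~\cite{CL24,Cor24} also work with trees and limits.

\medskip

Our main contribution is a proof that needs none of these steps (Theorem~\ref{thm:main}). Left-cut-percolation
says that some composition $\pi$ of folding maps sends the whole left side to one vertex $v_0$. Among
\emph{all} subgraphs of $G$, choose one of maximum normalized density. By Cauchy--Schwarz, pulling it back
under $\pi$ gives another maximizer, in which every right vertex has either all of its edges or none. The
edges missing at $v_0$ can therefore be added as pendant edges, which leaves the normalized density unchanged.
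A second pullback gives $G$. The full proof consists of Lemma~\ref{lem:max} and Section~\ref{sec:indSid}, and
its conclusion covers non-induced subgraphs as well.

The Cauchy--Schwarz inequality across a fold is that of~\cite[\S3]{CL17}, and the idea of completing a star by
pendant edges is taken from~\cite[Lemma~5.4]{Cor22}. Applying Cauchy--Schwarz to a maximizer is a classical
device from the proof of the chessboard estimate~\cite{FILS78}; colorings that are maximal in a different,
combinatorial sense appear in~\cite{Cor24}. Our first pullback is akin to~\cite[Lemma~3.3]{CL24}, where a
stronger percolation hypothesis is used to fold a subgraph into a union of layers, which is then relocated and
folded again. The observation that makes the present proof short is that collapsing the left side alone
already prepares an arbitrary subgraph for the pendant edges.

\medskip

Conlon--Lee~\cite{CL21} proved that a bigraph is Sidorenko if the numbers of its right vertices of each degree
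satisfy certain divisibility conditions. The second main result of~\cite{Cor22} replaces divisibility by a
lower bound (Theorems~\ref{thm:largeright} and~\ref{thm:orbits} below). We shorten its proof too. Fractional
bigraphs, their color-powers and the inductive form of Jensen's inequality are replaced by a single change of
measure, in the spirit of the logarithmic and entropy methods of~\cite{LS11,Sze15}. The use of symmetry comes
from~\cite{CL21,Cor22}, and the normalization of the weights and Lemma~\ref{lem:delete} come
from~\cite[\S6]{Cor22}. Apart from standard inequalities and textbook facts on reflection groups, everything
we use is proved here.

\medskip

Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:results} lists the results.
Section~\ref{sec:left} proves the lemma on maximizers and the statements that do not concern Sidorenko's
inequality. The main theorem is proved in Section~\ref{sec:indSid}, and the results on the strong Sidorenko
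property in Section~\ref{sec:orbits}. Section~\ref{sec:conc} closes with a question.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of~\cite{Cor22}. Only Sections~\ref{subsec:bigraphs} and~\ref{subsec:cutperc} are
needed for the main theorem.

\subsection{Bigraphs and bigraphons}\label{subsec:bigraphs}

A \emph{bigraph} $G$ consists of disjoint finite sets $V_1(G)$ and $V_2(G)$ of \emph{left} and \emph{right}
vertices and a set of edges $E(G)\subseteq V_1(G)\times V_2(G)$. We write $v_1(G)=|V_1(G)|$ and
$e(G)=|E(G)|$, and $N_G(w)$ denotes the neighborhood of $w$. Automorphisms and endomorphisms are required to
preserve each side.

A \emph{bigraphon} is a function $W$ as in the introduction. It is \emph{left-regular} if
$\int W(x,y)\,d\nu(y)=t(\rho,W)$ for almost every $x$, and \emph{biregular} if the same also holds with the
sides exchanged. We say that $G$ \emph{weakly dominates} $F$ if
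\begin{equation}\label{eq:dom}
  \frac{t(F,W)}{t(\rho,W)^{e(F)}}\leq\frac{t(G,W)}{t(\rho,W)^{e(G)}}
\end{equation}
for all biregular $W$ with $t(\rho,W)>0$. It is \emph{induced-Sidorenko} if this holds for every induced
subgraph $F$ of $G$.

A \emph{coloring} of $G$ is a map $c\colon E(G)\to C$. For a sequence $W=(W_i)_{i\in C}$ of bigraphons on the
same spaces, $t((G,c),W)$ is defined like $t(G,W)$, with the edge $(v,w)$ contributing the factor
$W_{c(v,w)}(x_v,y_w)$.

\subsection{Cut-percolation}\label{subsec:cutperc}

A \emph{fold} of $G$ is a pair $(\phi,L)$, where $\phi$ is an automorphism with $\phi^2=\mathrm{id}$, the
graph $G-\Fix(\phi)$ is disconnected, the sets $L$, $\Fix(\phi)$ and $\phi(L)$ partition the vertices, and no
edge joins $L$ to $\phi(L)$. The \emph{folding map} $\phi_L$ acts as $\phi$ on $\phi(L)$ and fixes all other
vertices. Its companion $\phi_L^*$ acts as $\phi$ on $L$ and fixes all other vertices. On any given edge, each
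of these maps agrees with $\phi$ or with the identity, so both are endomorphisms.

Given a set $\cS$ of folds, $G$ is \emph{left-cut-percolating under $\cS$} if there are
$U_0,\ldots,U_m\subseteq V_1(G)$ with $U_0=\{v_0\}$, $U_m=V_1(G)$ and $U_i=\psi_i^{-1}(U_{i-1})$, where each
$\psi_i$ is the folding map of a fold in $\cS$. We omit $\cS$ when all folds are allowed. Since
$U_m=(\psi_1\circ\cdots\circ\psi_m)^{-1}(U_0)$, the definition says precisely that
\begin{equation}\label{eq:collapse}
  \pi(V_1(G))=\{v_0\}\quad\text{for some composition $\pi$ of folding maps of folds in $\cS$.}
\end{equation}

\subsection{Reflection bigraphs}

Let $R$ be a finite reflection group with simple system $\Delta$. Write $s_\alpha$ for the reflection in a
root $\alpha$, and let $S_\Delta=\{s_\alpha\mid\alpha\in\Delta\}$. Let
$D=\{x\mid\langle x,\alpha\rangle\geq0\text{ for all }\alpha\in\Delta\}$. For $I\subseteq S_\Delta$, let
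$C(I)$ be the set of points of $D$ that are fixed by the elements of $I$ and by no other element of
$S_\Delta$. We use the following facts~\cite[Chapter~1]{Hum90}. The set $\Delta$ is linearly independent, so
each $C(I)$ is non-empty. The roots are permuted by $R$, and each is a combination of $\Delta$ whose
coefficients are all non-negative or all non-positive. Every $R$-orbit has exactly one point in $D$. The
stabilizer of a point of $C(I)$ is generated by $I$.

Let $S_0,\ldots,S_k\subseteq S_\Delta$ generate the subgroups $R_0,\ldots,R_k$. The associated
\emph{left-reflection bigraph} has left vertices $rR_0$, right vertices $(rR_i,i)$ and edges
$(rR_0,(rR_i,i))$, for $r\in R$ and $1\leq i\leq k$. Its \emph{natural coloring} gives such an edge the color
$i$. We choose points $p_i\in C(S_i)$ and identify each coset $rR_i$ with the point $rp_i$. For a positive
root $\alpha$, let $L_\alpha$ be the set of vertices whose points $x$ satisfy $\langle x,\alpha\rangle>0$;
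it does not depend on the choice of the $p_i$. The folds of the form $(s_\alpha,L_\alpha)$ are called
\emph{reflection folds}.

\subsection{Left-weakly H\"older and strong Sidorenko bigraphs}

Let $H=(G,c)$ be a colored bigraph with color set $C$, and let $\Aut(H)$ be its group of color-preserving
automorphisms. We call $H$ \emph{right-uniform} if edges with a common right endpoint have the same color, and
\emph{color-edge-transitive} if $\Aut(H)$ is transitive on the edges of each color. For $I\subseteq C$, we
obtain $H_I$ from $H$ by deleting the edges whose color is not in $I$.

For $\ell\colon V_1(G)\to C'$, the coloring $\ell\otimes c$ gives $(v,w)$ the color $(\ell(v),c(v,w))$. We
call $H$ \emph{left-weakly H\"older} if
\begin{equation}\label{eq:holder}
  t((G,\ell\otimes c),W)\leq\prod_{v\in V_1(G)}t((G,\ell(v)\otimes c),W)^{1/v_1(G)}
\end{equation}
for all $\ell$ and all $W=(W_{j,i})_{j\in C',i\in C}$. On the right, $\ell(v)$ stands for the constant
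function with that value.

Given bounded measurable functions $f_v\colon X\to\RR_+$ for $v\in V_1(G)$ and $g_w\colon Y\to\RR_+$ for
$w\in V_2(G)$, let $t(G;f,g;W)$ be the integral defining $t(G,W)$ with the extra factor
$\prod_v f_v(x_v)\prod_w g_w(y_w)$. A bigraph $G$ with $e=e(G)\geq1$ is \emph{strong Sidorenko} if, for all
$f$, $g$ and $W$,
\begin{equation}\label{eq:strong}
  t(G;f,g;W)\geq
  \left(\int W(x,y)\prod_v f_v(x)^{1/e}\prod_w g_w(y)^{1/e}\ d\mu(x)\,d\nu(y)\right)^{e}.
\end{equation}

\section{Main results}\label{sec:results}

The theorems below are those of~\cite[\S3]{Cor22}, in the same order. Theorem~\ref{thm:main} is the main one,
and its first assertion is stronger than the original statement.

\begin{theorem}\label{thm:refl}
  Reflection folds suffice to make any left-reflection bigraph left-cut-percolating.
\end{theorem}

\begin{theorem}\label{thm:main}
  If $G$ is left-cut-percolating, then~\eqref{eq:dom} holds for every subgraph $F$ of $G$ and every
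  left-regular bigraphon $W$ with $t(\rho,W)>0$. In particular, $G$ is induced-Sidorenko.
\end{theorem}

\begin{theorem}\label{thm:holder}
  Suppose that $G$ is left-cut-percolating under $\cS$ and that a coloring $c$ satisfies $c\circ\phi=c$ for
  all $(\phi,L)\in\cS$. Then $(G,c)$ is left-weakly H\"older.
\end{theorem}

\begin{theorem}\label{thm:natural}
  With its natural coloring, a left-reflection bigraph is right-uniform, color-edge-transitive and
  left-weakly H\"older.
\end{theorem}

\begin{theorem}\label{thm:incidence}
  For $k_1,\ldots,k_t\in[n]=\{1,\ldots,n\}$, consider the bigraph with left side $[n]$ that has, for each
  $i\in[t]$ and each $k_i$-subset $U$ of $[n]$, one right vertex with neighborhood $U$. This \emph{incidence
  bigraph} is a left-reflection bigraph.
\end{theorem}

\begin{theorem}\label{thm:largeright}
  Suppose that $G$ has at least one edge and no isolated vertices, and that it has $d_k$ right vertices of
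  degree $k$. If $d_k\geq\binom{v_1(G)}{k}$ whenever $k\geq2$ and $d_k\neq0$, then $G$ is strong Sidorenko.
\end{theorem}

\begin{theorem}\label{thm:orbits}
  Let $H$ be a right-uniform, color-edge-transitive, left-weakly H\"older colored bigraph with at least one
  edge. Let $G$ be a bigraph with the same left side $V$, and suppose that neither has isolated vertices. Write
  $d_G(U)$ and $d_H(U)$ for the numbers of right vertices with neighborhood $U$ in $G$ and in $H$. Suppose
  that for each $U\subseteq V$ with $|U|\geq2$,
  \[
    \sum_{\sigma\in\Aut(H)}d_G(\sigma(U))\geq\sum_{\sigma\in\Aut(H)}d_H(\sigma(U)),
  \]
  and that the left sum is zero whenever the right sum is. Then $G$ is strong Sidorenko. This applies in
  particular to the underlying bigraph of $H$.
\end{theorem}

\section{Left-sided properties}\label{sec:left}

We begin with the only lemma needed for the main theorem.

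\begin{lemma}\label{lem:max}
  Let $\cS$ be a set of folds of $G$, and let $\cC$ be a finite set of colorings that is closed under
  $c\mapsto c\circ\phi_L$ and $c\mapsto c\circ\phi_L^*$ for all $(\phi,L)\in\cS$. Fix $W$. If $c$ maximizes
  $t(c)=t((G,c),W)$ over $\cC$, then so does $c\circ\pi$, for every composition $\pi$ of folding maps of folds
  in $\cS$.
\end{lemma}

\begin{proof}
  By induction it suffices to treat $\pi=\phi_L$. Fix the variables of the vertices in $\Fix(\phi)$. Let $A$
  be the product of the factors of the edges inside $\Fix(\phi)$. Let $B$ be the product of the factors of the
  edges meeting $L$, integrated over the variables of $L$, and define $B^*$ in the same way from $\phi(L)$.
  No edge meets both $L$ and $\phi(L)$, and $\phi$ exchanges these two halves, so Cauchy--Schwarz gives
  \[
    t(c)^2=\left(\int ABB^*\right)^2\leq\int AB^2\cdot\int A(B^*)^2
    =t(c\circ\phi_L)\,t(c\circ\phi_L^*).
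  \]
  Both factors on the right lie in $[0,t(c)]$, so both equal $t(c)$.
\end{proof}

The rest of this section is not used in Section~\ref{sec:indSid}. The next proof is the usual procedure for
moving a point into the fundamental chamber. It takes the place of the percolation theorem of~\cite{CL17} and
the amalgamation lemma used in~\cite{Cor22}.

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
  Let $\alpha\in\Delta$ and $r\in R$. Since $r^{-1}\alpha$ is a root, $\langle\,\cdot\,,\alpha\rangle$ does not
  take both signs on $rD$. The two ends of any edge lie in a common set $rD$, so no edge joins $L_\alpha$ to
  $s_\alpha(L_\alpha)$. Hence $(s_\alpha,L_\alpha)$ is a fold, unless $s_\alpha$ fixes every vertex, in which
  case we discard it. Let $\psi$ be the composition of the folding maps of the remaining simple roots, in any
  order.

  Fix $z\in C(\varnothing)$. The folding map of $\alpha$ moves $x$ only if $\langle x,\alpha\rangle<0$, and it
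  then increases $\langle x,z\rangle$ by a positive multiple of
  $-\langle x,\alpha\rangle\langle\alpha,z\rangle>0$. The only left vertex in $D$ is $p_0$. So $\psi$ fixes
  $p_0$ and strictly increases $\langle x,z\rangle$ for every other left vertex $x$. Thus $\psi^{v_1(G)}$ sends
  the whole left side to $p_0$, which is~\eqref{eq:collapse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
  Take $\pi$ and $v_0$ from~\eqref{eq:collapse}. At any one vertex, a folding map agrees with an automorphism,
  and hence so does $\pi$. All left vertices therefore have the same degree as $v_0$, namely $e(G)/v_1(G)$,
  which we may assume is positive.

  In~\eqref{eq:holder} we may take $C'$ finite. By adding $\varepsilon$ to the bigraphons and letting
  $\varepsilon\to0$, we may also assume that all the numbers $T_j=t((G,j\otimes c),W)$ are positive. Dividing
  each $W_{j,i}$ by $T_j^{1/e(G)}$ divides both sides of~\eqref{eq:holder} by
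  $\prod_vT_{\ell(v)}^{1/v_1(G)}$. So we may assume that every $T_j$ is $1$, and we must show that
  $t((G,\ell\otimes c),W)\leq1$ for all $\ell$.

  Since $c$ is invariant, $(\ell\otimes c)\circ\psi=(\ell\circ\psi)\otimes c$ whenever $\psi$ is $\phi_L$ or
  $\phi_L^*$ with $(\phi,L)\in\cS$. Lemma~\ref{lem:max} thus applies to the set of all colorings
  $\ell\otimes c$. If $\ell\otimes c$ is a maximizer, then so is $(\ell\otimes c)\circ\pi=\ell(v_0)\otimes c$,
  whose density is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
  The edges at $(rR_i,i)$ all have color $i$, and the edges of color $i$ form one $R$-orbit. This gives the
  first two properties. The third follows from Theorems~\ref{thm:refl} and~\ref{thm:holder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
  Let the symmetric group permute the coordinates of $\RR^n$, with $D=\{x_1\geq\cdots\geq x_n\}$. Let
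  $p_0,p_1,\ldots,p_t$ be the indicator vectors of $\{1\},[k_1],\ldots,[k_t]$. These points lie in $D$, so
  $p_i\in C(S_i)$ for some $S_i$. The edges $(rp_0,rp_i)$ correspond to the pairs $(r(1),r([k_i]))$, that is,
  to all pairs $(v,U)$ with $v\in U$ and $|U|=k_i$.
\end{proof}

\section{Induced-Sidorenko}\label{sec:indSid}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Inequality~\eqref{eq:dom} is unchanged by scaling $W$, so assume that $\int W(x,y)\,d\nu(y)=1$ for almost
  every $x$. Isolated vertices do not affect densities, so we regard subgraphs as sets $F\subseteq E(G)$. We
  must show that $E(G)$ maximizes $t(F,W)$ among all such sets.

  Take $\pi$ and $v_0$ from~\eqref{eq:collapse}. The number $t(F,W)$ is the density of the coloring $\One_F$
  with respect to $(W_0,W_1)=(1,W)$. By Lemma~\ref{lem:max}, applied to all $\{0,1\}$-colorings, whenever $F$
  is a maximizer, so is
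  \[
    \pi^{-1}(F)=\{(v,w)\in E(G)\mid(v_0,\pi(w))\in F\}.
  \]

  Let $F_0$ be any maximizer and put $F_1=\pi^{-1}(F_0)$. Whether an edge $(v,w)$ of $G$ lies in $F_1$ depends
  only on $w$. So if an edge $(v_0,w)$ is missing from $F_1$, then $w$ is isolated in $F_1$. Let $F_2$ be
  obtained from $F_1$ by adding all the missing edges at $v_0$. Each added edge ends in its own leaf $w$, and
  integrating over $y_w$ gives the factor $1$. Hence $F_2$ is a maximizer too. It contains every edge at $v_0$,
  so the maximizer $\pi^{-1}(F_2)$ is all of $E(G)$.
\end{proof}

\section{Symmetrization by a change of measure}\label{sec:orbits}

We first deduce Theorem~\ref{thm:largeright} from Theorem~\ref{thm:orbits}, as is done in~\cite{Cor22}.

\begin{proof}[Proof of Theorem~\ref{thm:largeright}]
  Identify $V_1(G)$ with $[n]$. Let $H$ be the naturally colored incidence bigraph whose uniformities are $1$
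  and all $k\geq2$ with $d_k\neq0$. By Theorems~\ref{thm:natural} and~\ref{thm:incidence}, it has the
  properties required in Theorem~\ref{thm:orbits}, and $\Aut(H)$ induces every permutation of $[n]$. For
  $|U|=k\geq2$, the two sums in that theorem vanish if $d_k=0$. Otherwise they equal
  $|\Aut(H)|\,d_k/\binom nk$ and $|\Aut(H)|$, respectively.
\end{proof}

The following is the normalized form of~\cite[Lemma~6.4]{Cor22}, with the same proof.

\begin{lemma}\label{lem:delete}
  Let $H$ be right-uniform and left-weakly H\"older with $n\geq1$ left vertices. Let $K=(K_i)$ be bigraphons
  with $\int K_i(x,y)\,d\nu(y)=1$ for all $i$ and $x$. Then $t(H_I,K)\leq t(H,K)$ for every set $I$ of colors.
  In particular, $t(H,K)\geq1$.
\end{lemma}

\begin{proof}
  Let $\ell$ be the indicator function of one left vertex. Put $W_{j,i}=K_i$ if $j=1$ or $i\in I$, and
  $W_{j,i}=1$ otherwise. On the left side of~\eqref{eq:holder}, a right vertex whose color is not in $I$
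  carries at most one factor other than $1$, and this factor integrates to $1$. So~\eqref{eq:holder} reads
  $t(H_I,K)\leq t(H,K)^{1/n}\,t(H_I,K)^{1-1/n}$, which gives the claim. For the last assertion take
  $I=\varnothing$.
\end{proof}

To prove Theorem~\ref{thm:orbits}, we sample the left vertices according to a weighted copy of $H$. Under this
distribution, the expected logarithm of the factor contributed by a right vertex depends only on the orbit of
its neighborhood, and Lemma~\ref{lem:delete} shows that it is non-negative. Additional right vertices can
therefore only improve the bound.

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
  Put $n=|V|$, $e=e(G)$ and $\Gamma=\Aut(H)$, and discard the colors not used by $H$. Fix a color $i$ and a
  vertex $v\in V$. Apply~\eqref{eq:holder} to $H$ with $\ell=\One_{\{v\}}$, with $W_{1,i}=1/2$ and with all
  other bigraphons equal to $1$. The right side is less than $1$, so $v$ meets an edge of color $i$. By
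  color-edge-transitivity, $\Gamma$ is therefore transitive on $V$.

  Let $O$ range over the $\Gamma$-orbits of non-empty subsets of $V$, and let $k_O$ be the size of the sets in
  $O$. Put
  \[
    B_O=\{w\in V_2(G)\mid N_G(w)\in O\},\qquad a_O=|B_O|,\qquad b_O=|\{w\in V_2(H)\mid N_H(w)\in O\}|.
  \]
  The hypothesis says that if $k_O\geq2$, then either $a_O=b_O=0$ or $a_O\geq b_O\geq1$. Also
  $\sum_Ok_Oa_O=e\geq n$, since $G$ has no isolated vertices.

  \medskip\noindent\emph{The distribution.}
  By continuity, we may assume in~\eqref{eq:strong} that $W$ and all $f_v$ and $g_w$ are bounded away from
  zero, so that all logarithms below are bounded. With empty products equal to $1$, define
  \begin{align*}
    g_O(y)&=\prod_{w\in B_O}g_w(y)^{1/(k_Oa_O)}, & \delta_O(x)&=\int W(x,y)g_O(y)\,d\nu(y),\\
    K_O(x,y)&=\frac{W(x,y)g_O(y)}{\delta_O(x)}, & q(x)&=\prod_{v\in V}f_v(x)\prod_O\delta_O(x)^{k_Oa_O}.
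  \end{align*}
  For $U\in O$ and $x\in X^V$, let $r_U(x)=\int\prod_{u\in U}K_O(x_u,y)\,d\nu(y)$. Note that $r_U=1$ if
  $|U|=1$.

  The right vertices of $H$ of color $i$ form one $\Gamma$-orbit, so their neighborhoods lie in a single orbit
  $O(i)$. Put $K_i=K_{O(i)}$ and $A=\int q^{1/n}\,d\mu$. Regard the $K_i$ as bigraphons with respect to the
  probability measures $A^{-1}q^{1/n}\,d\mu$ and $\nu$, and let $Z=t(H,K)$. Lemma~\ref{lem:delete} gives
  $Z\geq1$. Let $\EE$ denote expectation over a random $x\in X^V$ whose density with respect to $\mu^V$ is
  \[
    p(x)=\frac1{A^nZ}\prod_{v\in V}q(x_v)^{1/n}\prod_{w\in V_2(H)}r_{N_H(w)}(x).
  \]
  This distribution is $\Gamma$-invariant. Hence all coordinates $x_v$ are distributed like one random variable
  $\xi$, and $\lambda_O=\EE\log r_U$ is the same for all $U\in O$.

  For $I=\{i\mid O(i)\neq O\}$, Jensen's inequality and Lemma~\ref{lem:delete} give
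  \[
    \exp(-b_O\lambda_O)\leq\EE\prod_{\substack{w\in V_2(H)\\N_H(w)\in O}}r_{N_H(w)}^{-1}
    =\frac{t(H_I,K)}{t(H,K)}\leq1.
  \]
  Thus $\lambda_O\geq0$ if $b_O\geq1$. Since $\lambda_O=0$ if $k_O=1$, the hypothesis yields
  \begin{equation}\label{eq:sign}
    (a_O-b_O)\lambda_O\geq0\quad\text{for every }O.
  \end{equation}

  \medskip\noindent\emph{The lower bound.}
  Let $s_{w,U}(x)=\int g_w(y)\prod_{u\in U}W(x_u,y)\,d\nu(y)$. Then $t(G;f,g;W)=\EE[Q/p]$, where
  \[
    Q(x)=\prod_{v\in V}f_v(x_v)\prod_{w\in V_2(G)}s_{w,N_G(w)}(x).
  \]
  Fix $U\in O$. By invariance, $\EE\log s_{w,N_G(w)}=\EE\log s_{w,U}$ for all $w\in B_O$. By H\"older's
  inequality,
  \[
    \prod_{w\in B_O}s_{w,U}(x)\geq\left(\int\prod_{u\in U}\bigl(W(x_u,y)g_O(y)\bigr)\,d\nu(y)\right)^{a_O}
    =\left(r_U(x)\prod_{u\in U}\delta_O(x_u)\right)^{a_O}.
  \]
  Taking logarithms and expectations and summing over $O$, we obtain the first line below. The second comes
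  from the definition of $p$.
  \begin{align*}
    \EE\log Q&\geq\EE\log q(\xi)+\sum_Oa_O\lambda_O,\\
    \EE\log p&=\EE\log q(\xi)+\sum_Ob_O\lambda_O-\log(A^nZ).
  \end{align*}
  Jensen's inequality, \eqref{eq:sign} and $Z\geq1$ now give
  \[
    t(G;f,g;W)\geq\exp(\EE\log Q-\EE\log p)\geq A^n\geq\left(\int q^{1/e}\,d\mu\right)^e,
  \]
  where the last step uses $e\geq n$. Finally, H\"older's inequality with the weights $k_Oa_O/e$, which sum to
  $1$, shows that
  \[
    \prod_O\delta_O(x)^{k_Oa_O/e}\geq\int W(x,y)\prod_{w\in V_2(G)}g_w(y)^{1/e}\,d\nu(y).
  \]
  Substituting this into the definition of $q$ proves~\eqref{eq:strong}.
\end{proof}

\section{Conclusion and open problems}\label{sec:conc}

The proof of Theorem~\ref{thm:main} uses just two properties of the map $\pi$: it is constant on the left
side, and pulling back under it preserves maximizers. The second property lets us keep some right vertices and
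delete others, which inequality~\eqref{eq:holder} does not directly allow within a color class. We do not know
whether~\eqref{eq:holder} is nevertheless enough. If $G$ is left-weakly H\"older with a constant coloring,
must it weakly dominate all of its subgraphs, or at least the induced ones?

\end{document}
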